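# Hole Pairs That No Short-Range Repulsion Can Break: Exact Results for t-J Ladders and Planes at Weak Hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hole binding in the $t$-$J$ model with a hole-hole repulsion of finite range $R$ is studied analytically. For every $R$ there is a nonzero value of $t/J$ below which two holes bind at *every* strength of the repulsion, including infinite strength. The bounds on the binding energy and pair size are independent of that strength and of the lattice size. The result holds on the square lattice and on ladders of any width. On ladders only the hopping along the legs has to be small. At finite doping on ladders, the spacing between consecutive holes has an exponential tail, and no finite-range repulsion prevents phase separation at low density. The proofs rest on a strict form of reflection positivity and assume neither a spin gap nor magnetic order.

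---

Superconductivity in the ladder compound Sr$_{14-x}$Ca$_x$Cu$_{24}$O$_{41}$ [1] is often attributed to an attraction between holes that disturb a common spin background [2]. This attraction competes with an electrostatic repulsion $V$ that may well exceed the exchange $J$. Following work on static holes and small clusters [3], Gazza, Martins, Riera and Dagotto [4] studied the competition numerically on ladders of up to $2\times30$ sites at $J/t=0.4$. Their pairs survive a nearest-neighbor (NN) repulsion of several $J$, although the binding is weak beyond $6J$. The pairs break at $3J$–$4J$ if the repulsion has range $\sqrt2$, and at a NN repulsion of about $4J$ at 10% doping. Pairing under strong rung repulsion has since been found numerically in ladders without rung hopping [5]. Short-range repulsion is also known to oppose phase separation [6,7]. A variational study of the plane [7] left open whether a strong enough NN repulsion removes it at the lowest dopings.

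It is not obvious, however, that a critical repulsion must exist, because the magnetic attraction may reach farther than the repulsion. Spin-wave theory gives a Casimir attraction between distant static holes, and Pryadko, Kivelson and Hone argued from it that dilute charge-ordered states are unstable [8]. The vacancy interaction has also been computed for chains and ladders [9]. For quantum fields, mirror-image bodies attract as a consequence of reflection positivity [10]. The corresponding inequality for antiferromagnets [11] is exact, but it allows the attraction to vanish as the lattice grows. It therefore cannot establish binding at any $t>0$.

In this paper that inequality is strengthened so that it gives a definite energy gain at every odd distance, uniformly in the lattice size. The gain is then used to control mobile holes. The Hamiltonian is

$$
H=-\sum_{\langle ij\rangle\sigma}t_{ij}\,(\tilde c^\dagger_{i\sigma}\tilde c_{j\sigma}+{\rm h.c.})
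+\sum_{\langle ij\rangle}J_{ij}\Big[\mathbf S_i\cdot\mathbf S_j-\tfrac14(1-n_i)(1-n_j)\Big]
+\sum_{i<j}V(|i-j|)\,n_in_j , \tag{1}
$$

where double occupancy is excluded and $n_i$ is the hole number. The lattice is a periodic ring of $L$ columns. On a *ladder* each column is an open rung of $w$ sites, with couplings $t,J$ along the legs and $t_\perp,J_\perp$ along the rungs. The *plane* is the isotropic $L\times L$ torus. We take $J>0$ and $0\le t,t_\perp,J_\perp\le\Lambda J$, with $\Lambda\ge1$ fixed but arbitrary.

The repulsion is any function with $0\le V\le\infty$ that vanishes beyond distance $R$. An infinite value forbids the corresponding configurations. Fix an integer $r\ge1$ with $2r+1>R$. Both interactions of Ref. [4] correspond to $r=1$.

The method compares rings assembled from open pieces. A *segment* $X$ consists of at least $2r+1$ consecutive columns and a nonempty set of allowed hole configurations. These configurations have a common hole number, finite repulsion, and no hole in the $r$ columns at either end. The spins are unrestricted. Let $H_X$ be the Hamiltonian (1) of the open piece, projected on the allowed configurations. Columns are numbered $0,1,\dots$ from one end, called the front.

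The ring $(X,Y)$ is formed by joining $X$ to the mirror image of $Y$, front to front and back to back. Its Hamiltonian is $H_{XY}$ and its ground-state energy is $E(X,Y)$. Only exchange acts across the joints, since hopping there is projected out and holes in different segments are at least $2r+1$ apart. The *probe* of a segment is its column $r$ on a ladder, and the single site $(r,0)$ on the plane.

**Lemma.** *There is a $\delta>0$, with $\delta/J$ depending only on $r$, $\Lambda$ and (for ladders) $w$, with the following property. If every allowed configuration of $A$ has a hole on the probe, and no allowed configuration of $B$ does, then*

$$
E(A,A)+E(B,B)\le 2E(A,B)-\delta . \tag{2}
$$

With $\delta=0$ this is the usual reflection inequality [11]. To improve it, we show that the dynamics of the front spins reveals whether the probe contains a hole. This information is then used to reweight the Cauchy–Schwarz inequality.

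*Proof.* Set $J=1$. Below, $c$ denotes constants that depend only on $r,\Lambda,w$. The terms $-\frac14$ on the joints are the same in the three rings and are dropped. All terms in the Hamiltonian are even in the fermions of each segment, so ordinary tensor products can be used.

Rotate the spins of the mirrored segment by $\pi$ about the $y$ axis. This leaves the real matrix $H_Y$ unchanged and sends $\mathbf S$ to $-\bar{\mathbf S}$, where the bar is complex conjugation in the occupation basis. Then

$$
H_{XY}=H_X\otimes1+1\otimes\bar H_Y-\sum_\alpha C_\alpha\otimes\bar C_\alpha , \tag{3}
$$

where $C_\alpha$ runs over the spin components in the two end columns.

*(i) Detecting the hole from the front.* Write $DO=[H_X,O]$. A site $i$ in columns $0,\dots,r-1$ always carries a spin $\frac12$. The only part of $H_X$ that does not commute with this spin is $\mathbf S_i\cdot\mathbf b_i$, where $\mathbf b_i=\sum_jJ_{ij}\mathbf S_j$ is summed over neighbors in the segment. Thus $DS_i^x=\mathrm i\,(b_i^zS_i^y-b_i^yS_i^z)$, and

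$$
b_i^z=-2\mathrm i\,\{DS_i^x,S_i^y\}, \tag{4}
$$

with the other components given by cyclic permutation. Subtracting from $\mathbf b_i$ the neighbors in the same and preceding columns isolates the spin in the next column. Reaching inner spins through commutators in this way is an idea from the control of spin networks [12].

Since $D$ obeys the product rule, induction shows that each spin component in column $k\le r$ is a polynomial in the $D^jC_\alpha$ with $j\le k$. Here $\alpha$ lies on the front, within transverse distance $k$ of the site. The polynomial is the same for all segments. Because $\mathbf S_i^2=\frac34(1-n_i)$, the projector on a hole-free probe has an expansion

$$
\Pi=\prod_{i\in{\rm probe}}\tfrac43\mathbf S_i^2=\sum\gamma\,(D^{k_1}C_{\alpha_1})\cdots(D^{k_p}C_{\alpha_p}),\qquad k_l\le r . \tag{5}
$$

The number of terms, their degrees $p$ and their coefficients $\gamma$ are bounded by $c$. The same expression gives $\Pi_A=0$ in $A$ and $\Pi_B=1$ in $B$.

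Call $\alpha$ *near* if it lies on the front within transverse distance $2r$ of the probe, and *far* otherwise. There are at most $c$ near labels. For $\alpha$ occurring in (5) and $j\le r$, the operator $D^jC_\alpha$ is a polynomial in the spins within distance $j$ of $\alpha$. Two facts follow:

$$
[D^jC_\alpha,C_\beta]=0\ \text{ for far }\beta,\qquad \|D^{j+1}C_\alpha\|\le c . \tag{6}
$$

The bound is independent of $V$ and of the allowed configurations, because the repulsion and the projection commute with every spin operator.

*(ii) Transferring the detector to imaginary time.* For $0<\tau\le1$, expand in the joint couplings:

$$
U_{XY}\equiv e^{-\tau H_{XY}}=\int d\omega\;K_X(\omega)\otimes\bar K_Y(\omega), \tag{7}
$$

$$
K_X(\omega)=e^{-s_1H_X}C_{\alpha_1}e^{-(s_2-s_1)H_X}\cdots C_{\alpha_p}e^{-(\tau-s_p)H_X}.
$$

A history $\omega$ lists events $(\alpha_l,s_l)$ with $0<s_1<\dots<s_p<\tau$. The integral includes sums over $p\ge0$ and the labels. Separate the near events $\nu$ from the far events $\xi$, so that $d\omega=d\nu\,d\xi$.

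For each degree $p$ in (5), choose a smooth probability density $\varphi_p$ with compact support in the open simplex of ordered times. Define

$$
f(\nu)=\sum\gamma\;\partial_{s_1}^{k_1}\cdots\partial_{s_p}^{k_p}\varphi_p .
$$

The sum runs over the terms of (5), and each term is supported on the near histories with label sequence $\alpha_1,\dots,\alpha_p$. Put

$$
G_X(\xi)=\int d\nu\,f(\nu)K_X(\nu,\xi),\qquad \Gamma_X=\int d\xi\;G_X(\xi)\otimes\bar G_X(\xi).
$$

Differentiating $K_X$ in $s_l$ replaces the operator $O$ inserted at $s_l$ by $-DO$. By (6), no jump occurs when $s_l$ passes a far event. Integration by parts therefore writes $G_X$ as a sum, with coefficients $\gamma$, of $\varphi_p$-averages of $K_X$ with $D^{k_l}C_{\alpha_l}$ inserted at the times $s_l$.

The $\xi$ integral in $\Gamma_X$ now resums the far couplings. It produces $e^{-\tau H'}$ with bounded operators inserted in both tensor factors, where $H'$ is $H_{XX}$ without the near couplings. We have $\|H'-H_{XX}\|\le c$, and (6) gives $\|[H',O]\|\le c$ for each inserted operator. For $0\le s\le1$, Duhamel's formula then gives

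$$
\|[e^{-sH'},O]\|\le c\,s\,e^{-sE(X,X)},\qquad
\|e^{-sH'}-e^{-sH_{XX}}\|\le c\,s\,e^{-sE(X,X)} .
$$

Also $\|e^{-sH'}\|\le c\,e^{-sE(X,X)}$. Move all insertions to time zero, keeping their order within each tensor factor. There they add up to $\Pi_X\otimes\bar\Pi_X$, so

$$
\|\Gamma_X-(\Pi_X\otimes\bar\Pi_X)U_{XX}\|\le c\,\tau\,\|U_{XX}\| .
$$

The constant is independent of $\tau$, since only probability densities remain after the integration by parts. Fix $\tau$ with $c\tau\le\frac18$. Then

$$
\|\Gamma_A\|\le\tfrac18\|U_{AA}\|,\qquad \|\Gamma_B-U_{BB}\|\le\tfrac18\|U_{BB}\| . \tag{8}
$$

*(iii) Reweighting.* Any two square-integrable operator families $K,K'$ satisfy

$$
\Big\|\int K\otimes\bar K'\Big\|^2\le\Big\|\int K\otimes\bar K\Big\|\;\Big\|\int K'\otimes\bar K'\Big\| . \tag{9}
$$

To see this, take unit vectors with Schmidt decompositions $\sum_a\sigma_au_a\otimes\bar v_a$ and $\sum_b\sigma'_bu'_b\otimes\bar v'_b$. The matrix element of $\int K\otimes\bar K'$ between them is

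$$
\int\sum_{ab}\sigma_a\sigma_b'\,\langle u'_b|K|u_a\rangle\,\overline{\langle v'_b|K'|v_a\rangle}.
$$

Cauchy–Schwarz bounds its squared modulus by a product of two factors. The first is the matrix element of $\int K\otimes\bar K$ between the unit vectors $\sum_a\sigma_au_a\otimes\bar u_a$ and $\sum_b\sigma_b'u_b'\otimes\bar u_b'$. The second is its analogue for $K'$. This proves (9).

Now choose $0<\kappa\le1$, depending only on $r,\Lambda,w$, such that $h=\kappa\bar f$ has norm at most one in $L^2(d\nu)$. On that space let $Q=(1+|h\rangle\langle h|)^{1/2}$. Then

$$
Q^{-2}=1-\theta|h\rangle\langle h|,\qquad \theta=(1+\|h\|^2)^{-1}\in[\tfrac12,1].
$$

Apply (9) to $K=QK_A$ and $K'=Q^{-1}K_B$, where $Q^{\pm1}$ acts on the $\nu$ dependence of each matrix element. Since $Q$ is self-adjoint, the mixed integral is still $U_{AB}$. The other two integrals are $U_{AA}+\kappa^2\Gamma_A$ and $U_{BB}-\theta\kappa^2\Gamma_B$. By (8),

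$$
\|U_{AB}\|^2\le\Big(1+\frac{\kappa^2}{8}\Big)\Big(1-\frac{7\kappa^2}{16}\Big)\|U_{AA}\|\,\|U_{BB}\|
\le e^{-5\kappa^2/16}\,\|U_{AA}\|\,\|U_{BB}\| .
$$

Since $\|U_{XY}\|=e^{-\tau E(X,Y)}$, Eq. (2) holds with $\delta=5\kappa^2/(16\tau)$. ∎

The first application is to two holes. As in Ref. [4], binding is measured both by the hole-hole distance and by $\Delta_B=E(2)+E(0)-2E(1)$, where $E(n)$ is the ground-state energy with $n$ holes. On a ladder, let $d$ be the separation of the holes along the legs and set $z=2$. On the plane, let $d$ be the larger of the two coordinate separations and set $z=4$.

**Theorem 1.** *Let $L\ge4r+4$ be even. For every repulsion of range $R$, every two-hole ground state satisfies*

$$
{\rm Prob}\,(d\ge2r+1+j)\le(4zt/\delta)^{2j},\qquad j=1,2,\dots, \tag{10}
$$

*and*

$$
\Delta_B\le-\delta+2zt . \tag{11}
$$

*In particular, if $t\le\delta/(8z)$, then $\langle d\rangle\le2r+\frac43$ and $\Delta_B\le-\frac34\delta$ for all $0\le V\le\infty$.*

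*Proof.* Write $H=H_0+T$, where $T$ is the leg hopping on a ladder and the entire hopping on the plane. A configuration of $n$ holes is connected by $T$ to at most $zn$ others, so $\|T\|\le znt$. The operator $H_0$ conserves the *pattern*, meaning the hole number on each rung of the ladder or on each site of the plane. Let $\varepsilon_n$ be its lowest energy with $n$ holes. Since $T$ has zero expectation in a state of definite pattern,

$$
E(0)=\varepsilon_0,\qquad E(1)\ge\varepsilon_1-zt,\qquad E(2)\le\varepsilon_2 . \tag{12}
$$

Place a hole in column $0$ (at the origin on the plane). Cut the ring just after columns $r$ and $r+L/2$, and take the first cut as the front. The half containing this hole is a segment $A$ with a hole on its probe.

If there is no other hole, the remaining half $B$ is undoped. The Lemma gives $\varepsilon_2+\varepsilon_0\le2\varepsilon_1-\delta$, which together with (12) proves (11).

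Suppose instead that there is a second hole with $d\ge2r+2$. By lattice symmetry it can be placed in column $d\le L/2$. It then lies in column $d-r-1\ge r+1$ of $B$, with at least $r$ hole-free columns behind it, so the Lemma applies again. Both $(A,A)$ and $(B,B)$ are two-hole rings of length $L$. Hence $E(A,B)\ge\varepsilon_2+\delta/2$, and therefore $H_0-E(2)\ge\delta/2$ on all states with $d\ge2r+2$.

Let $P_k$ project on $d\ge k$, and let $\psi$ be a ground state. A hop changes $d$ by at most one, so

$$
(H_0-E(2))P_k\psi=-P_kTP_{k-1}\psi .
$$

For $k\ge2r+2$ this gives $\frac\delta2\|P_k\psi\|\le2zt\,\|P_{k-1}\psi\|$. Iteration proves (10). ∎

The holes thus stay bound by sitting just outside the range of the repulsion. A weak tail of unlimited range does not spoil the binding. If $V\le v$ beyond $R$, then $E(2)$ rises by at most $v$, while $E(0)$ and $E(1)$ are unchanged. Hence $\Delta_B\le-\delta+2zt+v$.

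At finite density the kinetic energy is extensive and cannot be treated as a small perturbation. On ladders this difficulty can be avoided, because the Lemma allows holes to move inside the segments. Call a maximal run of hole-free rungs a *gap*, and let $N_g$ be the number of gaps of length at least $g$.

**Theorem 2.** *On a ladder, let $L\to\infty$ with $n/L\to\rho$, where $0<\rho<1/(2r+1)$. Suppose $q\equiv8(w+1)t/\delta<1$. For every repulsion of range $R$ and every sequence of ground states,*

$$
\limsup_{L\to\infty}\frac{\langle N_g\rangle}{n}\le q^{\,g-2r},\qquad g\ge2r . \tag{13}
$$

*For every fixed $G$, the mean fraction of rungs lying in gaps longer than $G$ is asymptotically at least*

$$
1-\rho\Big(2r+\frac1{1-q}\Big). \tag{14}
$$

*Proof. (i) A reference energy.* For a segment $X$, let $\ell_X$, $n_X$ and $E_X$ be its length, hole number and ground-state energy. Let $e(\cdot)$ be the lower boundary of the convex hull of all points $(n_X/\ell_X,E_X/\ell_X)$. This convex function is finite on an interval containing $[0,1/(2r+1)]$. It therefore has a supporting line at $\rho$:

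$$
E_X\ge a\ell_X+\mu n_X\ \text{ for all }X,\qquad a+\mu\rho=e(\rho).
$$

Each exchange bond across a joint lies between $-J$ and $0$. Opening one joint of a ring of segments gives a segment. Thus any such ring, with energy $E$, length $\ell$ and $n'$ holes, obeys

$$
\Omega\equiv E-a\ell-\mu n'\ge-wJ . \tag{15}
$$

Conversely, given $0<\epsilon<1$, choose a finite convex combination of segments with density $\rho$ and energy per rung at most $e(\rho)+\epsilon$. Fill $(1-\epsilon)L+O(1)$ rungs with copies of them in those proportions. The remaining $\epsilon\rho L+o(L)$ holes fit on the remaining rungs at fixed sites $2r+1$ rungs apart, forming a segment of nonpositive energy. Joining segments does not raise the energy. Letting $\epsilon\to0$ after $L\to\infty$ gives

$$
E(n)\le aL+\mu n+o(L). \tag{16}
$$

*(ii) Every long gap costs energy.* Fix $g\ge2r+1$, and call a gap *long* if its length is at least $g$. Divide the configurations into sectors according to the positions and lengths of their long gaps. Write $H=H_g+T_g$, where $H_g$ is the part diagonal in the sectors. We claim that

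$$
H_g\ge E(n)+\tfrac\delta4(N_g-1)-o(L). \tag{17}
$$

For $N_g\le1$ this follows from the variational principle. In any other sector, also fix the number of holes between consecutive long gaps, which $H_g$ conserves. Let $2m$ be the even one of $N_g$ and $N_g-1$. Cut the ring inside $2m$ of the long gaps, each time after the first $r$ rungs of the gap.

The allowed configurations factorize over the $2m$ pieces, and each piece is a segment. Seen from one end, its *head*, the probe always contains a hole. Seen from the other end, its *tail*, the probe never does. Call a joint *mixed* if a head meets a tail there.

We now use the extremal argument behind chessboard estimates [13]. Consider the finite family of rings made of exactly $2m$ of these pieces, with repetitions and both orientations allowed. Fix $0<\lambda<\delta/4$ and minimize $\Omega-\lambda M$ over this family, where $M$ is the number of mixed joints.

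Suppose a minimizer has a mixed joint. Split it there and at the joint $m$ pieces away. The two halves $A,B$ satisfy the hypothesis of the Lemma, and both $(A,A)$ and $(B,B)$ belong to the family. Length and hole number are additive, so (2) also holds for $\Omega$. Only the two joints at the cuts can lose their mixed character, so

$$
M(A,A)+M(B,B)\ge2M(A,B)-4 .
$$

The sum of $\Omega-\lambda M$ over the two new rings is then below twice the minimum by at least $\delta-4\lambda>0$, which is impossible.

A minimizer therefore has $M=0$, and by (15) the minimum is at least $-wJ$. The original ring has $M=2m$, so its energy is at least $aL+\mu n-wJ+2m\lambda$. Letting $\lambda\to\delta/4$ and using (16) proves (17), uniformly over the sectors.

*(iii) The kinetic energy at the gap edges.* A hop changes the sector only if it enters a long gap, or lengthens a gap of length at least $g-1$ by vacating the adjacent rung. At each end of a gap there are at most $w$ hops of the first kind and one of the second. Hence $T_g$ connects a hole configuration $\eta$ to at most $2(w+1)N_{g-1}(\eta)$ others, each through a block of norm at most $t$.

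Let $\psi_\eta$ be the component of the ground state in configuration $\eta$. The inequality $2\|\psi_\eta\|\|\psi_{\eta'}\|\le\|\psi_\eta\|^2+\|\psi_{\eta'}\|^2$ gives

$$
|\langle T_g\rangle|\le2(w+1)\,t\,\langle N_{g-1}\rangle .
$$

Combining this with (17) and $\langle H\rangle=E(n)$ yields

$$
\langle N_g\rangle\le q\,\langle N_{g-1}\rangle+o(L).
$$

Since $N_{2r}\le n$, iteration proves (13). Finally, the rungs that contain a hole or lie in gaps of length at most $G$ number at most $n+\sum_{g=1}^GN_g$. Using $N_g\le n$ for $g\le2r$, and (13) for larger $g$, proves (14). ∎

The bound (13) does not depend on the density. However dilute the holes are on average, almost every hole has neighbors within a microscopic distance. When (14) is positive, a finite fraction of the ladder consists of hole-free regions of diverging length, so the system is phase separated. As an example, take two legs, either repulsion of Ref. [4], and 10% doping ($\rho=0.2$). For $t\le\delta/48$, at least one fifth of the ladder lies in such regions at every $V$.

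In summary, it has been proved that at weak hopping (1) the critical repulsion for two-hole binding is infinite, for any finite range, on all ladders and on the square lattice; and (2) on ladders the holes remain bound to each other at low finite density, where they aggregate into clusters. These statements involve no finite-size extrapolation. The second confirms, for ladders with mobile holes, the kind of Casimir instability proposed in Ref. [8].

The limitation is the size of the hopping. The rung couplings may be realistic, for example $J_\perp=J=0.4\,t_\perp$. However, the $\delta$ produced by the proof is very small and has not been optimized, so the theorems do not reach the isotropic point $J/t=0.4$. Some restriction of this kind is expected, since the data of Ref. [4] show a finite critical repulsion there for $R=\sqrt2$. No claim is made about superconducting correlations. A natural next step is to locate numerically the ratio $J/t$ at which the critical repulsion diverges.

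---

[1] M. Uehara et al., J. Phys. Soc. Jpn. **65**, 2764 (1996).

[2] E. Dagotto and T. M. Rice, Science **271**, 618 (1996).

[3] T. Barnes and M. Kovarik, Phys. Rev. B **42**, 6159 (1990); J. Riera and E. Dagotto, Phys. Rev. B **57**, 8609 (1998).

[4] C. Gazza, G. B. Martins, J. Riera, and E. Dagotto, arXiv:cond-mat/9803314.

[5] H. Lange et al., Phys. Rev. B **109**, 045127 (2024).

[6] M. Troyer et al., arXiv:cond-mat/9212031.

[7] D. A. Ivanov, arXiv:cond-mat/0309265.

[8] L. P. Pryadko, S. Kivelson, and D. W. Hone, Phys. Rev. Lett. **80**, 5651 (1998). See also N. Bulut, D. Hone, D. Scalapino, and E. Loh, Phys. Rev. Lett. **62**, 2192 (1989).

[9] F. Anfuso and S. Eggert, arXiv:cond-mat/0512001.

[10] O. Kenneth and I. Klich, Phys. Rev. Lett. **97**, 160401 (2006); C. P. Bachas, arXiv:quant-ph/0611082.

[11] F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. **18**, 335 (1978); T. Kennedy, E. H. Lieb, and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988); E. H. Lieb and P. Schupp, Phys. Rev. Lett. **83**, 5362 (1999). The form (3) and the argument for (9) come from these works.

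[12] D. Burgarth, S. Bose, C. Bruder, and V. Giovannetti, Phys. Rev. A **79**, 060305(R) (2009); D. Burgarth and K. Maruyama, New J. Phys. **11**, 103019 (2009).

[13] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978). For blocks of unequal length see A. Giuliani, J. L. Lebowitz, and E. H. Lieb, Phys. Rev. B **74**, 064420 (2006).
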